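\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\setlist[enumerate]{label=(\arabic*)}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{condition}{Condition}
\numberwithin{condition}{section}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Fr}{\mathsf{Fr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\SC}{\mathrm{sc}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\Xw}{X_{\mathrm{wr}}}
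\newcommand{\Da}{\Delta_{\mathrm{aff}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\hg}{\widehat{g}}
\newcommand{\hc}{\widehat{c}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\trho}{\widetilde{\rho}}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\tsig}{\widetilde{\sigma}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Rig}{Rig}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\ver}{ver}

\title{The local Langlands correspondence of all essentially unipotent representations for arbitrary disconnected reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
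\begin{document}
\maketitle

\begin{abstract}
We construct a local Langlands correspondence for all essentially unipotent representations of rigid inner twists of $p$-adic reductive groups. It is functorial with multiplicities, and compatible with character twists and with changes of rigidification. We then extend it to every disconnected reductive group. Fujii obtained such a correspondence for supercuspidal representations of rigid inner forms of pinned semidirect products; we remove both the supercuspidality and the splitting hypothesis. No condition on $p$ or on ramification is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

The local Langlands correspondence predicts that the irreducible smooth representations of a reductive group over a $p$-adic field $F$ are classified by enhanced L-parameters. One approach is to replace the dual group by the centralizer of the inertial part of a parameter. For this smaller group the parameter is trivial on inertia modulo the center, so it should correspond to an \emph{essentially unipotent} representation. The centralizer is often disconnected. One therefore needs the unipotent correspondence for disconnected groups, in the form conjectured by Kaletha \cite{Kal22}. He proved it when the identity component is a torus, the case relevant to \cite{Kal21}.

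Fujii \cite{Fuj26} constructed the bijection for essentially unipotent \emph{supercuspidal} representations of rigid inner forms of $G\rtimes A$, where $G$ is quasi-split and the finite group $A$ preserves a pinning. His theorem is an input to Mishra's work on connected groups in large residue characteristic \cite{Mis26a,Mis26b}. The aim of this paper is to treat all essentially unipotent representations and all disconnected groups. We begin with connected groups.

\begin{theorem}[Corollary \ref{cor:main}]\label{main1}
Let $G$ run over the pinned quasi-split connected reductive groups over $F$, and let $G_z$ run over their rigid inner twists. There is a collection of bijections
\[
\Irr(G_z(F))_\eu\xrightarrow{\sim}\Phi_{\mathrm e}(G;[z])_\eu
\]
between all essentially unipotent representations and all relevant essentially unipotent enhanced L-parameters, with the following properties:
\begin{itemize}
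\item functoriality, including multiplicities, for pinned homomorphisms with abelian kernel and cokernel (Condition \ref{c1});
\item equivariance for character twists (Condition \ref{c2});
\item compatibility with changes of rigidification (Condition \ref{c3});
\item the expected description of tempered, essentially square-integrable and supercuspidal representations (Condition \ref{c4}).
\end{itemize}
\end{theorem}

A bijection for all unipotent representations of connected groups is due to Lusztig \cite{Lus95,Lus02}, Feng--Opdam--Solleveld \cite{FOS} and Solleveld \cite{Sol23a,Sol23b}. Solleveld \cite{Sol20} proved functoriality with Arthur's component groups, and \cite{Sol23b} has a version for rigid inner twists. As explained in \cite{Fuj26}, this does not give Conditions \ref{c1} and \ref{c3} together. We use Solleveld's correspondence only for simple adjoint groups.

Now let $\tG$ be disconnected, with identity component $G$ and component group $A$. For $\tG=G\rtimes A$, Kaletha's enhancements are representations of the centralizer $\widetilde S^+_\phi$ of $\phi$ in a cover of $\hG\rtimes A$. For general $\tG$ this cannot be correct (Remark \ref{rem:needed}). We replace $\widetilde S^+_\phi$ by a central extension $\widetilde S^\natural_\phi$, defined from local duality for tori alone, which is canonically split for $G\rtimes A$.

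\begin{theorem}[Theorem \ref{thm:disc}]\label{main2}
Let $\tG_z(F)$ be the group of $F$-points of a rigid inner twist of $G\rtimes A$, or of any linear algebraic $F$-group with reductive identity component $G_z$. There is a bijection
\[
\Irr(\tG_z(F))_\eu\xrightarrow{\sim}\Phi_{\mathrm e}(\tG;[z])_\eu .
\]
If $\tpi$ corresponds to $[\phi,\trho]$ and $\pi\in\Irr(G_z(F))_\eu$ corresponds to $[\phi,\rho]$, then
\[
[\tpi|_{G_z(F)}:\pi]=[\trho|_{S_\phi^+}:\rho],
\]
and all constituents of $\tpi|_{G_z(F)}$ arise in this way. The bijections are compatible with passing to subgroups of $A$, and are functorial with multiplicities.
\end{theorem}

For $G\rtimes A$ this is the bijection in Kaletha's conjecture for every essentially unipotent parameter. Other work on that conjecture concerns real discrete series \cite{KM26} and the Steinberg representation \cite{CK26}. We do not prove the endoscopic character identities, a Whittaker normalization, or compatibility of the enhancements with parabolic induction. As in \cite{Fuj26}, the bijections depend on choices (Section \ref{ss:choices}).

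Our method is to construct the spaces $\bigoplus_\rho\pi(\phi,\rho)\boxtimes\rho^\vee$ for all $(z,\phi)$ at once, with an action of all their symmetries. The idea of extending $\pi\boxtimes\rho^\vee$ to a larger group underlies \cite{Kal22}. From \cite{Fuj26} we take the three desiderata, the reduction to simple groups, and the observation that an automorphism acting like Frobenius should act trivially on both sides. The main new step is the vanishing of the resulting obstruction class for every unipotent representation.

In Section \ref{s2} we state the desiderata. Section \ref{s3} reduces Theorem \ref{main1} to the existence of a structure for adjoint groups, which we call a seed. Section \ref{s4} constructs seeds. There the obstruction is shown to be detected on Klein four-groups in types $A$ and $D$, where it vanishes on each side separately. Section \ref{s5} treats disconnected groups. Appendix \ref{app} contains the duality theory for tori.

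\subsection*{Notation}
Let $F$ be a finite extension of $\Q_p$, with Galois group $\Gamma_F$, Weil group $W_F$, inertia group $I$ and arithmetic Frobenius $\Fr$. The reciprocity map sends uniformizers to arithmetic Frobenius elements. For a cocycle $z$ we write ${}^gz(w)=gz(w)w(g)^{-1}$, so that ${}^g1$ is a coboundary. An \emph{equivariant family} on a set with a group action is a collection of vector spaces indexed by the set, with a compatible linear action of the group. On one orbit this is the same as a representation of a stabilizer.

\section{Parameterization of essentially unipotent representations}\label{s2}

\subsection{Preliminaries}
Let $G$ be a quasi-split connected reductive $F$-group with an $F$-pinning, and let $T$ be the torus of the pinning. We write $\hG_\SC$ and $\hG_\ad$ for the duals of $G_\ad$ and $G_\SC$, and $Z_\SC$ and $\hZ_\SC$ for the centers of $G_\SC$ and $\hG_\SC$. An $F$-homomorphism is \emph{pinned} if it induces an isomorphism of pinned adjoint groups. A pinned automorphism $a$ acts on the dual group by $\widehat a^{-1}$.

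Let $1\to u\to\mathcal W\to\Gamma_F\to1$ be the extension of \cite{Kal16}. For $G$ as above, or of multiplicative type, let $\Rig(G)$ be the union of the sets $Z^1(u\to\mathcal W,Z\to G)$ over all finite central $Z$. The stabilizer of $z\in\Rig(G)$ in $G(\Fb)$ is the group $G_z(F)$ of points of the inner twist. The image of $z$ in $Z^1(F,G_\ad)$ is written $\overline z$. Put
\[
\hG^+=\varprojlim_Z\widehat{G/Z}=\hG_\SC\times\widehat C^+,\qquad \widehat C^+=\Hom(X_*(T)_\Q/X_*(T_\SC)_\Q,\C^\times),
\]
and let $\hZ^+\subset\hG^+$ be the preimage of $Z(\hG)^{\Gamma_F}$. Component groups of such limits mean the limits of the component groups, and their representations are assumed continuous.

We recall the following from \cite[Sections 3--5]{Kal16}. Every element of $Z^1(F,G/Z)$ lifts to $\Rig(G)$. There is a bijection $z\mapsto\langle z,\text{--}\rangle$ from the $G(\Fb)$-orbits on $\Rig(G)$ to the characters of $\pi_0(\hZ^+)$. It is multiplicative for tori, and functorial for pinned homomorphisms and for inclusions of maximal tori. Every orbit contains a cocycle with values in any given elliptic maximal torus. Hence
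\begin{equation}\label{eq:mult}
\langle yz,s\rangle=\langle y,s\rangle\langle z,s\rangle\qquad(y\in\Rig(Z(G)),\ s\in\hZ^+).
\end{equation}

Langlands' map $\psi\mapsto\chi_\psi$ identifies $H^1(W_F,Z(\hG))$ with the group of characters of $G_z(F)$ that are trivial on $G_{\SC,\overline z}(F)$ \cite[Appendix A]{LM15}. Cocycles trivial on $I$ give the \emph{weakly unramified} characters, that is, those trivial on the kernel of the Kottwitz map.

\begin{definition}
An irreducible representation of $G_z(F)$ is \emph{unipotent} if it contains a cuspidal unipotent representation of the reductive quotient of a parahoric subgroup. It is \emph{essentially unipotent} if it is a twist of a unipotent representation by some $\chi_\psi$.

An L-parameter $\phi\colon W_F\times\mathrm{SL}_2(\C)\to{}^LG$ is \emph{unramified} if $\phi(w)=1\rtimes w$ for $w\in I$. It is \emph{unipotent} if it is conjugate to an unramified one, and \emph{essentially unipotent} if its image in $\hG_\ad\rtimes W_F$ is unipotent.
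\end{definition}

Let $\Par(G)$ be the set of essentially unipotent parameters, not taken up to conjugacy, and let $S^+_\phi$ be the stabilizer of $\phi$ in $\hG^+$. An \emph{enhancement} is an irreducible representation $\rho$ of $\pi_0(S_\phi^+)$. It is \emph{relevant} to $z$ if $\hZ^+$ acts by $\langle z,\text{--}\rangle$. We write $\Phi_{\mathrm e}(G;[z])_\eu$ for the set of conjugacy classes of relevant pairs $(\phi,\rho)$ with $\phi\in\Par(G)$.

The groups $\hG_\SC^I$ and $\hG_\ad^I$ are connected, and they inherit pinnings \cite[Proposition 4.1]{Hai15}. So the first maps onto the second. Therefore each $\phi\in\Par(G)$ is a product $\psi\phi_0$, where $\psi\in Z^1(W_F,Z(\hG))$ and $\phi_0\in\Par(G_\ad)$ is unipotent.

\begin{lemma}\label{lem:eu}
\begin{enumerate}
\item The essentially unipotent representations of $G_z(F)$ are the constituents of the representations $\chi_\psi\otimes\pi_\ad|_{G_z(F)}$, with $\pi_\ad$ a unipotent representation of $G_{\ad,\overline z}(F)$.
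\item Let $G$ be adjoint. If $\pi$ and $\chi_\eta\otimes\pi$ are unipotent, or if $\phi$ and $\eta\phi$ are unipotent, then $\chi_\eta$ is weakly unramified.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_1'$ be the Kottwitz kernel in $G_{\ad,\overline z}(F)$. The cuspidal unipotent types of $G_1'$ restrict to those of $G_{\SC,\overline z}(F)$, and the Hecke algebras are the same (see Section \ref{ss:hecke}). So restriction is an equivalence between the categories of unipotent representations of these two groups.

(1) Such constituents are clearly essentially unipotent. Conversely, let $\pi$ be essentially unipotent. By the equivalence, $\Hom_{G_{\SC,\overline z}(F)}(\pi_\ad,\pi)$ is non-zero for some $\pi_\ad$. This space is finite-dimensional, and $G_z(F)$ acts on it through an abelian quotient. An eigenvector gives the claim.

(2) The identity map $\pi\to\chi_\eta\otimes\pi$ is $G_{\SC,\overline z}(F)$-linear, hence $G_1'$-linear. So $\chi_\eta$ is trivial on $G_1'$. On the Galois side we may take $\phi$ unramified. Then $\eta|_I={}^{\hg}1$ for some $\hg\in\hG_\SC$ with image in $\hG_\ad^I$. Since $\hg\in\hZ_\SC\hG_\SC^I$, the cocycle $\eta$ is cohomologous to one trivial on $I$.
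\end{proof}

\subsection{The desiderata}
Suppose given bijections $[\phi,\rho]\mapsto\pi(z,\phi,\rho)$ for all $(G,z)$, compatible with the action of $G(\Fb)$ on $\Rig(G)$. The first three conditions below are those of \cite[Section 2.2]{Fuj26}, except that the first now includes multiplicities, as in \cite[Conjecture 2]{Sol20}.

\begin{condition}\label{c1}
Let $f\colon G_1\to G_2$ be pinned, $z\in\Rig(G_1)$ and $\phi\in\Par(G_2)$. Then
\[
f^*\pi(f(z),\phi,\rho_2)\cong\bigoplus_{\rho_1}[\widehat f^*\rho_1:\rho_2]\cdot\pi(z,\widehat f\phi,\rho_1),
\]
where $\rho_1$ runs over the $z$-relevant enhancements of $\widehat f\phi$.
\end{condition}

\begin{condition}\label{c2}
For $\psi\in Z^1(W_F,Z(\hG))$ we have $\pi(z,\psi\phi,\rho)\cong\chi_\psi\otimes\pi(z,\phi,\rho)$.
\end{condition}

Let $Z\subset G$ be finite central, and let $\hZ$ be the kernel of $\widehat{G/Z}\to\hG$. For $s\in S_\phi^+$ define $\delta_\phi(s)\in Z^1(W_F,\hZ)$ by $w\mapsto s^{-1}\Ad(\phi(w))s$. The pairing between $\Rig(Z)$ and $Z^1(W_F,\hZ)$ is recalled in \eqref{eq:finite}.

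\begin{condition}\label{c3}
For $y\in\Rig(Z)$ we have $\pi(yz,\phi,\langle y,\delta_\phi(\text{--})\rangle^{-1}\rho)\cong\pi(z,\phi,\rho)$.
\end{condition}

\begin{condition}\label{c4}
The representation $\pi(z,\phi,\rho)$ is tempered if and only if $\phi$ is bounded, essentially square-integrable if and only if $\phi$ is discrete, and supercuspidal if and only if $(\phi,\rho)$ is cuspidal in the sense of \cite[Definition 6.9]{AMS}.
\end{condition}

\begin{remark}
Some normalization of $f$ is needed in Condition \ref{c1}, because $G_\ad(F)$ can permute an L-packet while acting trivially on $\hG$. Every homomorphism with abelian kernel and cokernel is a pinned one followed by $\Ad(g)$ with $g\in G_{2,\ad}(F)$. The effect of $\Ad(g)$ is given by Condition \ref{c3}.
\end{remark}

\subsection{The known case of adjoint groups}

\begin{theorem}[{\cite[Theorem 1]{Sol23b}, \cite[Theorem 3(b)]{Sol20}}]\label{thm:sol}
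Let $G=\Res_{E/F}H$, with $H$ absolutely simple, adjoint and quasi-split. For each class $[z]\in H^1(F,G)$ there is a bijection between the unipotent representations of $G_z(F)$ and the classes of relevant enhanced unipotent parameters. These bijections satisfy Condition \ref{c4} and are equivariant for weakly unramified characters. If $H$ is split, they are also equivariant for $\Out(H)$.
\end{theorem}

These results are applied to $H$ over $E$ and transferred to $G$ by Shapiro's lemma. If the reciprocity map or the Kottwitz isomorphism is normalized with the opposite sign, one composes the bijection with $\pi\mapsto\pi^\vee$ or $\rho\mapsto\rho^\vee$.

\section{Reductions}\label{s3}

\subsection{Seeds}
Let $O$ be the group of pinned automorphisms of $G_\ad$. Put $Y=\Rig(Z_\SC)$ and $\hY=Z^1(W_F,\hZ_\SC)$. Let $\mathbb H$ be the central extension of $Y\times\hY$ by $\C^\times$ with homomorphic sections $k\mapsto e_k$ on $Y$ and $\eta\mapsto b_\eta$ on $\hY$, subject to
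\begin{equation}\label{eq:heis}
b_\eta e_k=\langle k,\eta\rangle\,e_kb_\eta .
\end{equation}
Let $\GG$ be the quotient of $(\mathbb H\times G_\SC(\Fb)\times\hG_\SC)\rtimes O$ by the relations $c=e_{{}^c1}$ for $c\in Z_\SC(\Fb)$. The elements $e_{{}^c1}$ are central in $\mathbb H$ by Lemma \ref{lem:ops}(2). The group $\GG$ acts on $\Rig(G_\SC)\times\Par(G_\ad)$, where $e_k$ and $b_\eta$ act by multiplication by $k$ and $\eta$.

Fix $z\in\Rig(G_\SC)$. An $F$-automorphism $\alpha$ of $G_{\ad,\overline z}$ has the form $\Ad(g)\circ a$, with $g\in G_\SC(\Fb)$, $a\in O$ and ${}^ga(z)=k_\alpha z$ for some $k_\alpha\in Y$. Put $\dot\alpha=e_{k_\alpha}^{-1}ga$. Then $\alpha\mapsto\dot\alpha$ is a homomorphism to the stabilizer $\GG_z$. By \eqref{eq:heis} and Lemma \ref{lem:ops}(2),
\begin{equation}\label{eq:conj}
\dot\alpha b_\eta\dot\alpha^{-1}=\langle k_\alpha,a\eta\rangle\,b_{a\eta},\qquad \dot gb_\eta\dot g^{-1}=\chi_\eta(g)\,b_\eta\quad(g\in G_{\ad,\overline z}(F)).
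\end{equation}

\begin{definition}
A \emph{seed} for $G_\ad$ is a $\GG$-equivariant family $K(z,\phi)$ on $\Rig(G_\SC)\times\Par(G_\ad)$ with the following properties.
\begin{enumerate}[label=(S\arabic*)]
\item The subgroup $\C^\times$ acts by scalars, and $b_{{}^s1}=\langle z,s\rangle\,s$ on $K(z,\phi)$ for all $s\in\hZ_\SC$.
\item As a representation of $G_{\ad,\overline z}(F)\times S_\phi^+$, the space $K(z,\phi)$ is the direct sum of $\pi(\overline z,\phi,\rho)\boxtimes\rho^\vee$ over the $\overline z$-relevant $\rho$. Here $[\phi,\rho]\mapsto\pi(\overline z,\phi,\rho)$ is a bijection onto $\Irr(G_{\ad,\overline z}(F))_\eu$ satisfying Condition \ref{c4}.
\end{enumerate}
\end{definition}

Because $O\subset\GG$, a seed can be transported to any isomorphic pinned group without further choices. The tensor product of seeds for the $F$-simple factors of $G_\ad$ is a seed for $G_\ad$, where permutations of factors act by permuting the tensor factors. So seeds for the $F$-simple groups give seeds for all adjoint groups, compatibly with pinned isomorphisms. We assume these are given for the rest of this section.

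\subsection{Reduction to adjoint groups}
We use the lines $\cP(y,\psi)$ and the operators $\mathsf e_k,\mathsf b_\eta$ of Appendix \ref{app}. Let $z\in\Rig(G)$ and $\phi\in\Par(G)$. The decompositions $z=z_0y$ with $z_0\in\Rig(G_\SC)$ and $y\in\Rig(Z(G))$ form a torsor under $Y$. The decompositions $\phi=\psi\phi_0$ with $\psi\in Z^1(W_F,Z(\hG))$ and $\phi_0\in\Par(G_\ad)$ form a torsor under $\hY$. Consider
\[
\bigoplus_{z=z_0y,\ \phi=\psi\phi_0}K(z_0,\phi_0)\otimes\cP(y,\psi).
\]
By \eqref{eq:heis} and Lemma \ref{lem:ops}(1), the operators $e_k^{-1}\otimes\mathsf e_k$ and $b_\eta^{-1}\otimes\mathsf b_\eta$ commute. They define an action of $Y\times\hY$ that permutes the summands simply transitively. Let $K_G(z,\phi)$ be the space of coinvariants. Each summand maps isomorphically onto it.

A pair $(g_0,c)\in G_\SC(\Fb)\times Z(G)(\Fb)$ acts by $g_0\otimes c$, and $(\hg,\hc)\in\hG^+$ acts by $\hg\otimes\hc$. These actions commute with each other and with $Y\times\hY$. For $c\in Z_\SC(\Fb)$, the pair $(c^{-1},c)$ acts as the element ${}^c1$ of $Y$. Hence $K_G$ is a $G(\Fb)\times\hG^+$-equivariant family. For pinned $f\colon G_1\to G_2$, functoriality of $K$ and $\cP$ gives isomorphisms
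\begin{equation}\label{eq:funct}
K_{G_1}(z,\widehat f\phi)\cong K_{G_2}(f(z),\phi).
\end{equation}
They are $G_1(\Fb)\times\hG_2^+$-equivariant and compatible with composition.

To compute, fix a summand, a presentation $y={}^tz_\lambda$, and a chain $\mu$ as in \eqref{eq:ops}. The vector $[\lambda,t]$ identifies $K_G(z,\phi)$ with $K(z_0,\phi_0)$. Let $g\in G_z(F)$, and let $s=(\hg,\hc)\in S_\phi^+$ with ${}^{\hg}\phi_0=\eta\phi_0$. By Lemma \ref{lem:ops}(2) and the definitions,
\begin{equation}\label{eq:action}
g\text{ acts by }\chi_\psi(g)\,\dot g,\qquad s\text{ acts by }\eta(\mu)^{-1}\hc(\lambda)^{-1}\,b_\eta^{-1}\hg .
\end{equation}

\begin{proposition}\label{prop:kernel}
There are bijections $[\phi,\rho]\mapsto\pi(z,\phi,\rho)$ from $\Phi_{\mathrm e}(G;[z])_\eu$ to $\Irr(G_z(F))_\eu$ such that
\[
K_G(z,\phi)\cong\bigoplus_{\rho\text{ relevant}}\pi(z,\phi,\rho)\boxtimes\rho^\vee .
\]
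They satisfy Conditions \ref{c1}--\ref{c4}.
\end{proposition}

\begin{proof}
Let $(s,\hc)\in\hZ^+$. In \eqref{eq:action} we have $\eta={}^s1$, so $\eta(\mu)=s(\lambda)$ and $b_\eta^{-1}s=\langle z_0,s\rangle^{-1}$. Thus $(s,\hc)$ acts by $\langle y,s\hc\rangle^{-1}\langle z_0,s\rangle^{-1}$, which is $\langle z,s\hc\rangle^{-1}$ by \eqref{eq:mult}.

Let $\mathcal E_G(\phi,\phi')$ be the vector space spanned by the elements $x\in\hG^+$ that carry $\phi$ to $\phi'$, modulo two kinds of relations. We impose $xs=\langle z,s\rangle^{-1}x$ for $s\in\hZ^+$, and $xs=x$ for $s$ in the identity component of the centralizer of $\phi$ in $\hG_\SC$. Then $\mathcal E_G(\phi,\phi)$ is a semisimple algebra whose simple modules are the $\rho^\vee$ with $\rho$ relevant. We claim that the action map
\begin{equation}\label{eq:commutant}
\mathcal E_G(\phi,\phi')\to\Hom_{G_z(F)}(K_G(z,\phi),K_G(z,\phi'))
\end{equation}
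is bijective. For the seed itself this is (S2).

Write $\phi=\psi\phi_0$ and $\phi'=\psi'\phi_0'$. The cokernel of $G_{\SC,\overline z}(F)\to G_{\ad,\overline z}(F)$ is finite abelian, with dual $H^1(W_F,\hZ_\SC)$. Decomposing under it and using \eqref{eq:conj}, we get
\[
\Hom_{G_{\SC,\overline z}(F)}(K(z_0,\phi_0),K(z_0,\phi_0'))=\bigoplus_{[\eta]\in H^1(W_F,\hZ_\SC)}\mathcal E_{G_\ad}(\eta\phi_0,\phi_0')\circ b_\eta .
\]
By \eqref{eq:action}, $G_z(F)$ acts on the summand for $[\eta]$ by $\chi_{\psi'}\chi_\psi^{-1}\chi_\eta$. So the target of \eqref{eq:commutant} is the sum over those $[\eta]$ for which $\eta^{-1}\psi$ and $\psi'$ are cohomologous in $Z(\hG)$.

On the other side, an element $(\hg,\hc)$ carrying $\phi$ to $\phi'$ determines a unique $\eta$ with
\[
{}^{\hg}(\eta\phi_0)=\phi_0',\qquad{}^{\hc}(\eta^{-1}\psi)=\psi'.
\]
The relations preserve $[\eta]$, and only classes of the above kind occur. Take such a class. Since $\hZ_\SC\times\widehat C^+$ maps onto $Z(\hG)$, we can choose a representative $\eta$ and an element $\hc$ satisfying the second equation. Every element belonging to the class $[\eta]$ is then a $\hZ^+$-translate of some $(\hg,\hc)$ with ${}^{\hg}(\eta\phi_0)=\phi_0'$, and $\hg$ is unique up to $\hZ_\SC^{\Gamma_F}$. So the $[\eta]$-part of $\mathcal E_G(\phi,\phi')$ is $\mathcal E_{G_\ad}(\eta\phi_0,\phi_0')$. The element $(\hg,\hc)$ acts as $\hg b_\eta$ times a non-zero scalar independent of $\hg$. This proves the claim.

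By \eqref{eq:action}, $K_G(z,\phi)$ is a semisimple $G_z(F)$-representation of finite length. The claim therefore gives the stated decomposition, with the $\pi(z,\phi,\rho)$ irreducible and pairwise distinct for distinct $[\phi,\rho]$. They exhaust $\Irr(G_z(F))_\eu$ by Lemma \ref{lem:eu}(1).

Condition \ref{c1} follows by decomposing both sides of \eqref{eq:funct}. Condition \ref{c2} holds because the action of $S_\phi^+$ in \eqref{eq:action} does not involve $\psi$.

For Condition \ref{c3}, let $y'\in\Rig(Z)$, with $\lambda'$ and $\mu'$ as in \eqref{eq:finite}. Replacing $y$ by $yy'$ multiplies the action of $s$ by
\[
\eta(\mu')^{-1}\hc(\lambda')^{-1}=(\eta\cdot{}^{\hc}1)(\mu')^{-1}=\langle y',\delta_\phi(s)\rangle,
\]
because $\eta\cdot{}^{\hc}1=\delta_\phi(s)^{-1}$. As $s$ acts through $\rho^\vee$, this is the required formula.

Finally, by Conditions \ref{c1} and \ref{c2}, $\pi(z,\psi\phi_0,\rho)$ is a constituent of $\chi_\psi\otimes\pi(\overline z,\phi_0,\rho_0)$ for a constituent $\rho_0$ of $\rho|_{S_{\phi_0}^+}$. Supercuspidality and essential square-integrability can be tested on $G_{\SC,\overline z}(F)$. Discreteness depends only on the image of the parameter in $\hG_\ad\rtimes W_F$. Cuspidality of the enhancement is tested in the connected centralizer of $\phi(W_F)$ in $\hG_\SC$, which is the same for $\phi$ and $\phi_0$. The constituent is tempered exactly when $\chi_\psi$ is unitary and $\pi(\overline z,\phi_0,\rho_0)$ is tempered, and $\psi\phi_0$ is bounded exactly when $\psi$ and $\phi_0$ are. So Condition \ref{c4} follows from (S2).
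\end{proof}

\section{Existence of seeds}\label{s4}

\begin{theorem}\label{thm:seed}
Every $F$-simple adjoint group $G$ has a seed whose bijections extend those of Theorem \ref{thm:sol}.
\end{theorem}

With Proposition \ref{prop:kernel} this gives:

\begin{corollary}\label{cor:main}
There is a collection of bijections $\Phi_{\mathrm e}(G;[z])_\eu\to\Irr(G_z(F))_\eu$, for all $(G,z)$, which satisfies Conditions \ref{c1}--\ref{c4}.
\end{corollary}

In the rest of this section $G=\Res_{E/F}H$ is $F$-simple adjoint, so $\hG=\hG_\SC$, and we write $S_\phi$ for $S_\phi^+$. Put $X=H^1(W_F,\hZ_\SC)$, and let $\Xw\subset X$ be the group of weakly unramified characters.

\subsection{Lemmas on Hecke algebras}\label{ss:hecke}
Fix $z\in\Rig(G_\SC)$. Let $G'=G_{\overline z}(F)$, let $G_1'$ be its Kottwitz kernel, and put $\Omega=G'/G_1'$. Let $\cA\supset G'$ be the group of $F$-automorphisms of $G_{\overline z}$. It acts on the affine Dynkin diagram $\Da$ of $G_{\overline z}$ over $F^\ur$, commuting with the Frobenius $\Fr_z$. As $G$ is adjoint, $\Omega$ acts faithfully on $\Da$. Let $\cA_1\subset\cA$ be the normal subgroup of elements acting on $\Da$ as a power of $\Fr_z$. Commutators of $\cA_1$ with $G'$ lie in $G_1'$, so $\cA_1$ acts trivially on $\Omega$ and on $\Xw$.

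Standard parahoric subgroups $P_J$ correspond to proper $\Fr_z$-stable subsets $J\subset\Da$. Let $\sigma$ be a cuspidal unipotent representation of $P_J$. Write $\cA_J$ for the normalizer of $P_J$ in $\cA$, and $\cA_{J,\sigma}$, $\Omega_{J,\sigma}$ for the stabilizers of the pair. We use the following facts from \cite[Section 1]{Lus95}, \cite{Mor99}, \cite[Section 3]{Sol23a} and \cite[Sections 2--3]{Sol23b}.

\begin{enumerate}[label=(H\arabic*)]
\item An irreducible unipotent $\pi$ contains a pair $(P_J,\sigma)$, unique up to $G'$-conjugacy. These pairs are types. In particular $\pi$ is determined by the simple module $M=\Hom_{P_J}(\sigma,\pi)$ of the Hecke algebra $\cH$ of $(G',P_J,\sigma)$.
\item The subalgebra $\cH_1$ supported on $G_1'$ is $\C$ if $J$ is maximal. Otherwise it is the Iwahori--Hecke algebra of an affine Weyl group, with one generator $T_o$ for each $\Fr_z$-orbit $o$ outside $J$. The subalgebra supported on $P_{J\cup o}$ is spanned by $1$ and $T_o$, the element $T_o$ vanishes on $P_J$, and $(T_o+1)(T_o-q_o)=0$ with $q_o>1$.
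\item $\cH$ is the direct sum of the spaces $\cH_1T_\omega$ for $\omega\in\Omega_{J,\sigma}$, where $T_\omega\ne0$ is supported on the coset of $P_J$ in $G'\cap\cA_{J,\sigma}$ above $\omega$.
\end{enumerate}

\begin{lemma}
The representation $\sigma$ extends to a representation $\tsig$ of $\cA_{J,\sigma}$, and $\cA_1\cap\cA_J\subset\cA_{J,\sigma}$.
\end{lemma}

\begin{proof}
The representation $\sigma$ comes from a unipotent representation of the adjoint quotient $\mathsf G$ of the reductive quotient of $P_J$. The group $\cA_J$ acts on $\mathsf G$ by automorphisms defined over the residue field. A unipotent character of a simple adjoint group over a finite field extends to its stabilizer in the extension by field and graph automorphisms, and a cuspidal one is fixed by these automorphisms \cite[Theorems 2.4 and 2.5]{Mal08}; see also \cite[Theorem 2.3]{Spa}. The group $\mathsf G$ is a product of Weil restrictions of simple groups, so the stabilizer of $\sigma$ is a product of wreath products. It acts on the tensor product of these extensions, and we pull this action back to $\cA_{J,\sigma}$. The second claim holds because $\cA_1\cap\cA_J$ preserves each factor.
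\end{proof}

Normalize $T_\omega$ using $\tsig$. Then $\cH=\cH_1\rtimes\Omega_{J,\sigma}$. The conditions in (H2) determine $T_o$ uniquely, because $q_o>1$. Hence $\alpha\in\cA_{J,\sigma}$ and $\chi\in\Xw$ act on $\cH$ by
\begin{equation}\label{eq:hecke}
\alpha(T_o)=T_{\alpha o},\quad\alpha(T_\omega)=T_{\alpha(\omega)},\quad\chi(T_o)=T_o,\quad\chi(T_\omega)=\chi(\omega)^{-1}T_\omega .
\end{equation}
An \emph{intertwiner} for $(\chi,\alpha)\in\Xw\rtimes\cA$ is an invertible operator $U$ on the space of $\pi$ such that
\[
U\pi(g)U^{-1}=\chi(\alpha g)^{-1}\pi(\alpha g)\qquad(g\in G').
\]
Suppose $\alpha\in\cA_{J,\sigma}$. Then $U$ acts on the $\sigma$-isotypic part $\sigma\otimes M$ as $\tsig(\alpha)\otimes u$. By (H1), $U\mapsto u$ is a bijection onto the operators on $M$ that implement the action \eqref{eq:hecke} of $(\chi,\alpha)$.

\begin{lemma}\label{lem:A1}
For every irreducible unipotent $\pi$, the restriction $\pi|_{G_1'}$ extends to a representation $\tpi$ of $\cA_1$ such that:
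\begin{enumerate}
\item $\tpi(\alpha)$ is an intertwiner for $(1,\alpha)$;
\item if $U$ is an intertwiner for $(\chi,\alpha')$, then $U\tpi(\alpha)U^{-1}=\tpi(\alpha'\alpha\alpha'^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element $\alpha\in\cA_1\cap\cA_J$ acts trivially on $\cH$ by \eqref{eq:hecke}. Let $\tpi(\alpha)$ be the intertwiner with $u=1$. This is multiplicative and agrees with $\pi$ on $P_J=G_1'\cap\cA_J$. Since $\cA_1=G_1'(\cA_1\cap\cA_J)$, we obtain $\tpi$ satisfying (1).

For $U=\pi(g)$ with $g\in G'$, statement (2) follows from (1), because $g\alpha(g)^{-1}\in G_1'$. By (H1) we may therefore assume $\alpha'\in\cA_{J,\sigma}$. Then (2) is clear for $\alpha\in G_1'$. For $\alpha\in\cA_1\cap\cA_J$, both sides are intertwiners for $(1,\alpha'\alpha\alpha'^{-1})$ with $u=1$.
\end{proof}

\subsection{Automorphisms of Frobenius type}
Let $N\subset O$ be the normal subgroup of elements that act on $X_*(T)_I$ as a power of $\Fr$.

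\begin{lemma}\label{lem:O}
If $H$ is split, then $O=N\times\Out(H)$. Otherwise $O=N$ and $\Xw$ has order at most $2$.
\end{lemma}

\begin{proof}
The group $O$ consists of the $\Gamma_F$-automorphisms of the Dynkin diagram $\Delta$ of $G$, and $X_*(T)_I$ has basis $\Delta/I$. If $H$ is split, then $\Delta=\Gamma_F/\Gamma_E\times\Delta_H$. So $O=\Aut(E/F)\times\Out(H)$, and the first factor is $N$.

In general $\Fr$ permutes the components of $\Delta/I$ cyclically. So, up to a power of $\Fr$, an element of $O$ preserves the component $\Delta_H/I_E$, and its action on $\Delta/I$ is determined by its restriction to that component. This restriction commutes with $\Fr_E$, and is induced by an automorphism of $\Delta_H$ normalizing the image of $I_E$. If $H$ is ramified, every such automorphism acts trivially on $\Delta_H/I_E$. If $H$ is unramified and not split, the centralizer of $\Fr_E$ in $\Aut(\Delta_H)$ is generated by $\Fr_E$. The order of $\Xw=(Z(\hH)^{I_E})_{\Fr_E}$ is read off from the list of outer forms.
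\end{proof}

Let $\mathcal F$ be the group of pairs $(\alpha,j)\in\cA_1\times\Z$ such that $\alpha$ acts on $\Da$ as $\Fr_z^j$. Comparing linear parts on an apartment, we see that the image $a\in O$ of such an $\alpha$ acts on $X_*(T)_I$ as $\Fr^j$. Then $a$ also acts as $\Fr^j$ on the pinned group $\hG^I$.

\begin{lemma}\label{lem:torus}
Each class in $H^1(F,G)$ contains $\overline z$ for some $z\in\Rig(G_\SC)$ with the following properties.
\begin{enumerate}
\item If $a\in O$ acts on $X_*(T)_I$ as $\Fr^j$, then $a$ lifts to some $(\alpha,j)\in\mathcal F$.
\item If $(\alpha,j)\in\mathcal F$ and $\eta\in\hY$ is trivial on $I$, then $\langle k_\alpha,a\eta\rangle=\langle z,\eta(\Fr^j)\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ be a twisted Coxeter element in the $I$-fixed part of the Weyl group, so that $w\Fr$ has no non-zero fixed vector in $X_*(T)_I$ \cite[Section 7]{Spr74}. Its Tits lift $\dot w\in G_\SC(F^\ur)$ lies in a finite Galois-stable group, so it defines an unramified cocycle. As $H^1(F,G_\SC)=1$, we have $\dot w=m^{-1}\Fr(m)$ with $m\in G_\SC(F^\ur)$. Then $S=mT_\SC m^{-1}$ is an elliptic maximal $F$-torus. Choose $z\in\Rig(S)$ so that $\overline z$ lies in the given class. Since $H^1(F^\ur,S_\ad)=1$, we may assume that $\overline z$ is trivial on $I$.

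Let $a$ be as in (1). The Tits section is equivariant, so $a(\dot w)=\Fr^j(\dot w)$. Hence $n_0=\Fr^j(m)a(m)^{-1}$ lies in $G_\SC(F)$. The $F$-automorphism $n=\Ad(n_0)\circ a$ preserves $S$ and acts on $X_*(S_\ad)_I$ as $\Fr^j$. It therefore acts trivially on $H^1(F,S_\ad)=X_*(S_\ad)_{\Gamma_F}$. So ${}^tn(z)=kz$ for some $t\in S(\Fb)$ and $k\in Y$. Thus $\alpha=\Ad(t)\circ n$ lies in $\cA$, with $k_\alpha=k$.

On the apartment of $S$ over $F^\ur$, the map $\Fr_z$ has a unique fixed point. The map $\alpha$ commutes with $\Fr_z$, so it fixes that point, and it has the same linear part as $\Fr_z^j$. Hence $\alpha=\Fr_z^j$ on the apartment. This proves (1).

Two lifts of $(a,j)$ differ by an element of $G_1'$, on which weakly unramified characters are trivial. By \eqref{eq:conj} it suffices to prove (2) for the lift just constructed. The $I$-fixed subgroup of $\widehat{S_\ad}$ is a torus on which $1-\Fr$ is surjective. So $\eta={}^r1$ for some $I$-fixed $r\in\widehat{S_\ad}$. Computing in $S$ with \eqref{eq:finite2}, we obtain
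\[
\langle k,a\eta\rangle=\langle k,nr\rangle=\langle n(z),nr\rangle\langle z,nr\rangle^{-1}=\langle z,r\,\Fr^j(r)^{-1}\rangle=\langle z,\eta(\Fr^j)\rangle .\qedhere
\]
\end{proof}

For an unramified $\phi$ write $\phi(\Fr^j)=s_j(\phi)\rtimes\Fr^j$. If $a$ acts on $\hG^I$ as $\Fr^j$, then $s_j(\phi)\rtimes a$ acts on $\hG^I\rtimes W_F$ as $\phi(\Fr^j)$ does modulo $I$. So it fixes $\phi$ and centralizes $S_\phi$.

\begin{corollary}\label{cor:bij}
The bijections of Theorem \ref{thm:sol} extend to $X\rtimes O$-equivariant bijections on essentially unipotent representations, satisfying Condition \ref{c4}. The stabilizer of a unipotent representation lies in $\Xw\rtimes O$ and contains $N$.
\end{corollary}

\begin{proof}
The group $N$ fixes all unipotent representations, by Lemmas \ref{lem:A1} and \ref{lem:torus}(1). We have just seen that it fixes all classes of enhanced unipotent parameters. So the bijections are $\Xw\rtimes O$-equivariant by Lemma \ref{lem:O}. By Lemma \ref{lem:eu}(2), both essentially unipotent sets are induced from the unipotent ones along $\Xw\subset X$.
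\end{proof}

\subsection{The obstruction class}\label{ss:obs}
The group $\GG$ acts on the set of triples $x=(z,\phi,\rho)$, where $\rho$ is the class of an enhancement relevant to $\overline z$. Let $\pi$ be the representation attached to $x$ by Corollary \ref{cor:bij}, and let $\Sigma_x\subset X\rtimes O$ be its stabilizer.

For $s\in\hZ_\SC$ put $\nu_z(s)=\langle z,s\rangle^{-1}b_{{}^s1}s^{-1}$. By \eqref{eq:mult}, \eqref{eq:heis} and \eqref{eq:finite2}, conjugation by $\gamma\in\GG$ carries $\nu_z(\hZ_\SC)$ to $\nu_{\gamma z}(\hZ_\SC)$. Let $\GG_z^\flat$ and $\GG_x^\flat$ be the quotients of the stabilizers $\GG_z$ and $\GG_x$ by this normal subgroup. Every element of $\GG_z^\flat$ has the form $c\,b_\eta\hg\dot\alpha$ with $c\in\C^\times$. There is an exact sequence
\[
1\to\GG_x^0\to\GG_x^\flat\to\Sigma_x\to1,
\]
where $\GG_x^0$ is the quotient of $\C^\times\times G'\times S_\phi$ by the elements $(\langle z,s\rangle,1,s)$ with $s\in\hZ_\SC^{\Gamma_F}$. Since $\rho$ is relevant, $\tau_x=\mathrm{id}\boxtimes\pi\boxtimes\rho^\vee$ is an irreducible representation of $\GG_x^0$.

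Conjugation by any $\gamma\in\GG$ carries $\tau_x$ to a representation isomorphic to $\tau_{\gamma x}$. For $\gamma=b_\eta$ this follows from \eqref{eq:conj} and Corollary \ref{cor:bij}, and for $\gamma\in O$ from that corollary. It is clear for the other generators. In particular the obstruction to extending $\tau_x$ to $\GG_x^\flat$ is a class
\[
o(x)\in H^2(\Sigma_x,\C^\times),
\]
and it is unchanged if $z$ is changed within the class $[\overline z]$.

Suppose that $o(x)=0$ for one $x$ in each orbit. The extensions then define an equivariant family $K(x)$ on the set of triples, and $K(z,\phi)=\bigoplus_\rho K(z,\phi,\rho)$ is a seed. So it remains to prove that $o(x)=0$. We may assume that $\phi$ is unramified.

\begin{proposition}\label{prop:infl}
The class $o(x)$ is inflated from $\Sigma_x/N$.
\end{proposition}

\begin{proof}
Take $z$ as in Lemma \ref{lem:torus}. Define a homomorphism $h_\phi\colon\mathcal F\to\GG_x^\flat$ by $h_\phi(\alpha,j)=s_j(\phi)\dot\alpha$. Its image centralizes $S_\phi$ and maps onto $N$. We claim that
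\begin{equation}\label{eq:natural}
\gamma\,h_\phi(\alpha,j)\,\gamma^{-1}=h_\phi(\alpha'\alpha\alpha'^{-1},j)\qquad\text{for }\gamma=c\,b_\eta\hg\dot\alpha'\in\GG_x^\flat .
\end{equation}
By Corollary \ref{cor:bij} we may choose $\eta$ trivial on $I$, and then $\hg\in\hG^I$. Conjugation by $\dot\alpha'$ sends $h_\phi(\alpha,j)$ to $h_{a'\phi}(\alpha'\alpha\alpha'^{-1},j)$. Conjugation by $\hg$ sends $h_\phi$ to $h_{{}^{\hg}\phi}$. For $b_\eta$, put $\zeta=\eta(\Fr^j)$. Then $a\eta=\eta\cdot{}^{\zeta^{-1}}1$. So \eqref{eq:conj} and Lemma \ref{lem:torus}(2) give, in $\GG_z^\flat$,
\[
\dot\alpha b_\eta\dot\alpha^{-1}=\langle z,\zeta\rangle\,b_\eta\cdot\langle z,\zeta\rangle^{-1}\zeta^{-1}=b_\eta\zeta^{-1}.
\]
Thus $b_\eta\dot\alpha b_\eta^{-1}=\zeta\dot\alpha$, and conjugation by $b_\eta$ sends $h_\phi$ to $h_{\eta\phi}$. Since $\gamma$ fixes $\phi$, we obtain \eqref{eq:natural}.

Put $\theta(\alpha,j)=\tpi(\alpha)\otimes1$, with $\tpi$ from Lemma \ref{lem:A1}. This is a representation of $\mathcal F$ on the space of $\tau_x$, and it implements conjugation by $h_\phi$ on $\GG_x^0$. On $\mathcal F_0=h_\phi^{-1}(\GG_x^0)$, the representations $\theta$ and $\tau_x\circ h_\phi$ therefore differ by a character. That character is trivial on $G_1'\times\{0\}$, which is the kernel of $j$ on $\mathcal F_0$. So it equals $\xi^j$ for some $\xi\in\C^\times$. Hence $\tau_x$ and $\xi^{-j}\theta$ define an extension $\tau_x'$ of $\tau_x$ to the preimage of $N$.

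An operator implementing $\gamma\in\GG_x^\flat$ on $\tau_x$ has the form $U\otimes U'$, where $U$ is an intertwiner for $(\chi_\eta,\alpha')$. By \eqref{eq:natural} and Lemma \ref{lem:A1}(2), it also implements $\gamma$ on $\tau_x'$. So $\tau_x'$ is invariant under $\GG_x^\flat$, and its obstruction class in $H^2(\Sigma_x/N,\C^\times)$ inflates to $o(x)$.
\end{proof}

If $H$ is not split, then $\Sigma_x/N$ is cyclic by Lemma \ref{lem:O}. So $o(x)=0$, and Theorem \ref{thm:seed} is proved in this case.

\subsection{Weil restrictions of split groups}
Let $H$ be split. Then $\Xw=Z(\hH)$ and $\Sigma_x=\Sigma_x'\times N$, with $\Sigma_x'\subset Z(\hH)\rtimes\Out(H)$. By Proposition \ref{prop:infl} it suffices to show that $o(x)$ vanishes on $\Sigma_x'$.

The group $Z(\hH)\rtimes\Out(H)$ is cyclic, dihedral or $S_4$. So the Sylow subgroups of $\Sigma_x'$ are cyclic or dihedral $2$-groups. For a dihedral $2$-group $D$, the group $H^2(D,\C^\times)$ has order $2$. It is generated by the class of an embedding $D\subset\mathrm{PGL}_2(\C)$, which remains non-trivial on every Klein four-subgroup. It therefore suffices to show that $o(x)|_V=0$ for each Klein four-group $V\subset\Sigma_x'$.

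Such a group exists only if $H$ has type $A_{2m-1}$ with $m\ge2$, or $D_n$ with $n\geq4$. Let $\langle a\rangle$, of order at most $2$, be the image of $V$ in $\Out(H)$. In type $D_n$, choose a non-trivial $\chi_0\in V\cap Z(\hH)$. It is fixed by $a$. After applying triality if $n=4$, we have $\hH/\langle\chi_0\rangle=\mathrm{SO}(\mathcal U)$ with $\dim\mathcal U=2n$, and $a$ is induced by an involution in $\mathrm O(\mathcal U)$.

An unramified parameter of $H$ over $E$ is a pair $\phi=(s,\varphi)$, where $\varphi\colon\mathrm{SL}_2(\C)\to\hH$ and $s\in\hH$ is semisimple and commutes with $\varphi$. The group $\hH\rtimes V$ acts on such pairs, with $Z(\hH)\subset\Xw$ acting by translation on $s$.

\begin{lemma}\label{lem:galois}
Let $\hH$ be simply connected of type $A$ or $D$, and let $V\subset Z(\hH)\rtimes\Out(H)$ be a Klein four-group fixing $[\phi,\rho]$. Then the central character $\omega$ of $\rho$ is trivial on $V\cap Z(\hH)$, and $\rho$ extends to the stabilizer $Q$ of $(\phi,\rho)$ in $\hH\rtimes V$.
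\end{lemma}

\begin{proof}
For $\zeta\in V\cap Z(\hH)$, some $g\in\hH$ normalizes $S_\phi$, fixes $\rho$ and satisfies $gsg^{-1}=\zeta s$. As $s$ is central in $S_\phi$, we get $\rho(s)=\omega(\zeta)\rho(s)$. This proves the first claim.

Let $\hH=\mathrm{SL}_n$, and let $e$ be the greatest common divisor of the dimensions of the irreducible constituents of $\varphi$. Both $\pi_0(S_\phi)$ and $\pi_0(Z_{\hH}(\varphi))$ are cyclic of order $e$ and generated by the center. So $\rho$ extends to a character of $Z_{\hH}(\varphi)$ that is determined by $\omega$. Since $a$ fixes $\omega$, this character extends to the centralizer of $\varphi$ in $\hH\rtimes\langle a\rangle$. We pull it back to $Q$.

In type $D$, the representation $\rho$ is trivial on $\chi_0$. Let $\overline s\in\mathrm{SO}(\mathcal U)$ be the image of $s$, and let $\mathcal U_\pm$ be its $(\pm1)$-eigenspaces. Let $C$ be the centralizer of $(\overline s,\varphi)$ in $\mathrm O(\mathcal U)$. Then $\pi_0(C)=C_+\times C_-$, where $C_\pm=\pi_0Z_{\mathrm O(\mathcal U_\pm)}(\varphi)$ are elementary abelian $2$-groups. The centralizer of $s$ in $\hH$ is connected. So the image of $S_\phi$ consists of the elements of $C$ with determinant $1$ on both $\mathcal U_+$ and $\mathcal U_-$. Thus $\rho=\rho_+\boxtimes\rho_-$, where $\rho_\pm$ is a character of a subgroup of $C_\pm$.

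The group $Q$ maps to the group $C'$ of elements of $\mathrm O(\mathcal U)$ that commute with $\varphi$ and send $\overline s$ to $\pm\overline s$. If its image lies in $C$, extend $\rho$ to the abelian group $\pi_0(C)$. Otherwise its image contains an element $g$ that exchanges $\mathcal U_+$ with $\mathcal U_-$, and $\rho_+$ with $\rho_-$. Extend $\rho_+$ to $C_+$, and transport this extension to $C_-$ by $g$. The resulting character of $C$ is $g$-invariant, because $g^2\in C$ acts trivially on $\pi_0(C)$. So it extends to $C'$. In both cases we pull back to $Q$.
\end{proof}

We next choose $z$. The class $[\overline z]$ corresponds to $\omega$, which we view as an element of length zero in the extended affine Weyl group of $H$. If $a=1$, then $V=Z(\hH)$, so $\omega=1$ and we take $z=1$. Otherwise $\omega$ is fixed by $a$, so $\omega^2=1$.

Write $\omega=\nu w$, with $\nu$ a coweight and $w$ in the Weyl group. Let $\varpi_E$ be a uniformizer of $E$. The element $\nu(\varpi_E)\dot w$ of $H(E)$ has finite order and is fixed by $a$. So it defines an unramified cocycle in $H^a$. By Shapiro's lemma we obtain $\overline z\in Z^1(F,G^a)$. We lift it along the isogeny $G_\SC^a\to G^a$ of connected groups, and get $z$ with $a(z)=z$.

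Now $G'$ is the group of $E$-points of the inner form of $H$ whose Frobenius acts on the affine diagram of $H$ as $\omega$. The involution $a$ acts on $G'$, preserves the standard alcove, and acts on the diagram in the usual way. We apply Section \ref{ss:hecke} over $E$.

\begin{lemma}\label{lem:padic}
The intertwiners of $\pi$ for the elements of $V\subset\Xw\rtimes\langle a\rangle$ can be chosen to form a representation of $V$.
\end{lemma}

\begin{proof}
It suffices to show that the intertwiners commute. In each case below $a\in\cA_{J,\sigma}$, so we may work with the operators $u$ on $M$. Since $V$ is a Klein four-group, they commute if $u$ is scalar for one non-trivial element of $V$.

\emph{Case 1: $\omega=1$ and $J=\emptyset$.} Here $\cH$ is the Iwahori--Hecke algebra of the split group $H$. We use the Kazhdan--Lusztig classification \cite[Theorem 7.12]{KL87}, \cite[Chapter 8]{CG97}; compare \cite{Ree02}. For $\phi'=(s,\varphi)$, let $\mathcal B_{\phi'}$ be the variety of Borel subgroups of $\hH$ that contain
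\[
\varphi\begin{pmatrix}1&1\\0&1\end{pmatrix}\quad\text{and}\quad s\,\varphi\begin{pmatrix}q_E^{1/2}&0\\0&q_E^{-1/2}\end{pmatrix}.
\]
Its homology is an $\cH\times S_{\phi'}$-module. The maximal semisimple quotient has the form $\bigoplus_{\rho'}L_{\phi',\rho'}\boxtimes\rho'$, and every simple $\cH$-module is $L_{\phi',\rho'}$ for a unique class $[\phi',\rho']$.

This construction commutes with pinned automorphisms, by transport of structure. It also commutes with central translations. Indeed $\mathcal B_{\zeta\phi'}=\mathcal B_{\phi'}$, and $\cH$ acts through traces on equivariant sheaves on the Steinberg variety. Replacing $s$ by $\zeta s$ multiplies the action of a sheaf by the scalar by which $\zeta$ acts on it. This is the action \eqref{eq:hecke}, up to the harmless substitution $\zeta\mapsto\zeta^{-1}$.

Write $M=L_{\phi',\rho'}$. We need not compare $[\phi',\rho']$ with $[\phi,\rho]$. As $V$ fixes $M$, it fixes $[\phi',\rho']$. The stabilizer $Q$ of $(\phi',\rho')$ acts on $\mathcal B_{\phi'}$, hence on $M\boxtimes\rho'$, compatibly with the action of $V$ on $\cH$. By Lemma \ref{lem:galois}, $\rho'$ extends to $Q$. So $V=Q/S_{\phi'}$ acts on $M=\Hom_{S_{\phi'}}(\rho',M\boxtimes\rho')$, as required. This argument applies with any real parameter greater than $1$ in place of $q_E$.

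\emph{Case 2: the remaining case in type $A_{2m-1}$.} Split groups of type $A$ and positive rank over finite fields have no cuspidal unipotent representations. So $J=\emptyset$, and $\omega=m$ in $\Omega=\Z/2m$. The element $T_\omega$ is central, of order $2$. Twist $\pi$ by a weakly unramified character and conjugate $V$ accordingly, so that $T_\omega=1$ on $M$. Then $V\subset\mu_m\rtimes\langle a\rangle$. The quotient $\cH/(T_\omega-1)$ is the Iwahori--Hecke algebra of $\mathrm{PGL}_m$ with parameter $q_E^2$, on which $a$ acts by $i\mapsto-i$. If $V$ acts faithfully on it, the argument of Case 1 applies. Otherwise some $u$ is scalar.

\emph{Case 3: type $D_n$, with $\omega\ne1$ or $J\neq\emptyset$.} The affine diagram has a left and a right pair of end nodes. Let $\tau_1$ and $\tau_2$ be the transpositions of these pairs, so that $a$ acts as $1$ or $\tau_2$. The kernel of $\chi_0$ in $\Omega$ is $\Omega_0=\{1,\tau_1\tau_2\}$, and the elements of $\Omega\setminus\Omega_0$ exchange the two pairs. By Lemma \ref{lem:galois}, $\omega\in\Omega_0$.

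If $\omega=1$, then every component of $J$ has type $D_l$ with $l\geq4$. After conjugating by $\Omega$, we may assume that $J$ contains the right pair. If $\omega\neq1$, the right pair is a Frobenius orbit. In both cases $\tau_2$ preserves $J$ and each Frobenius orbit outside $J$. The reductive quotient has classical type, so $\sigma$ is its only cuspidal unipotent representation. Hence $a\in\cA_{J,\sigma}$, and $\Omega_{J,\sigma}$ is the stabilizer $\Omega_J$ of $J$.

If $\Omega_J\subset\Omega_0$, then $\chi_0$ acts trivially on $\cH$, and we are done. Otherwise $\tau_1$ is conjugate to $\tau_2$ under $\Omega_J$, so it also preserves $J$ and each orbit outside $J$. Then $\Omega_J=\Omega$, and $T_{\tau_1\tau_2}$ is central in $\cH$. It acts on $M$ by a sign $\epsilon$. Every $(\chi,a^i)\in V$ therefore has $\chi(\tau_1\tau_2)=1$, which forces $V=\langle\chi_0,a\rangle$. By \eqref{eq:hecke}, $a$ fixes $\cH_1\rtimes\Omega_0$ pointwise and sends $T_\iota$ to $T_\iota T_{\tau_1\tau_2}$ for $\iota\notin\Omega_0$. So $u$ is scalar for $a$ if $\epsilon=1$, and for $\chi_0a$ if $\epsilon=-1$.
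\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:seed}]
The group $\hG^I$ is a product of copies of $\hH$, permuted cyclically by $\Fr$. Send $\zeta\in Z(\hH)$ to the unramified cocycle $\eta_\zeta$ with $\eta_\zeta(\Fr)=(\zeta,1,\dots,1)$. Since $a(z)=z$, the map $(\zeta,a^i)\mapsto b_{\eta_\zeta}a^i$ embeds $V$ in $\GG_z$.

Conjugate $\phi$ so that $\phi(\Fr)=(s,1,\dots,1)\rtimes\Fr$. Then $\phi|_{\mathrm{SL}_2(\C)}$ is diagonal. The stabilizer of $(\phi,\rho)$ in $\hG\rtimes V\subset\GG_z$ is the diagonal copy of the group $Q$ of Lemma \ref{lem:galois}.

Let $\trho$ be the extension of $\rho$ to $Q$ given by that lemma, and let $v\mapsto U_v$ be the representation given by Lemma \ref{lem:padic}. For $q\in Q$ with image $v\in V$, the operator $U_v\otimes\trho^\vee(q)$ implements conjugation by $q$ on $\tau_x$, by \eqref{eq:conj}. These operators form a representation of $Q$, which agrees with $\tau_x$ on $S_\phi$. So $\tau_x$ extends to $\GG_x^0Q$, the preimage of $V$. Hence $o(x)|_V=0$.
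\end{proof}

\section{Extension to disconnected groups}\label{s5}

\subsection{The group side}
Let $\tG$ be a group containing $G(\Fb)$ as a normal subgroup, with finite quotient $A$, and acting on $G_{\Fb}$ by algebraic automorphisms. Let $\widetilde Z\subset\tG$ be the stabilizer of the pinning. It is an extension of $A$ by $Z(G)(\Fb)$.

\begin{definition}
We call $\tG$ a \emph{disconnected datum} if it is given an action of $\mathcal W$, extending the Galois action on $G(\Fb)$, such that for each $n\in\widetilde Z$ the cocycle $y_n(w)=n\,w(n)^{-1}$ lies in $\Rig(Z(G))$.
\end{definition}

In this situation $A$ acts on $G$ by pinned $F$-automorphisms. The group $\tG$ acts on $\Rig(G)$ by ${}^xz(w)=xz(w)w(x)^{-1}$. For $n\in\widetilde Z$ above $a\in A$, this reads ${}^nz=a(z)y_n$. Let $\tG_z(F)$ be the stabilizer of $z$. An irreducible representation of it is \emph{essentially unipotent} if the constituents of its restriction to $G_z(F)$ are.

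Both kinds of groups in Theorem \ref{main2} are of this form. First, $\tG=G(\Fb)\rtimes A$ is a datum with $y_a=1$ for $a\in A$, and $\tG_z(F)$ is the group considered in \cite{Kal22,Fuj26}.

Second, let $\mathbf G'$ be any linear algebraic $F$-group with reductive identity component. Identify that component with some $G_z$, and put $\tG=G(\Fb)\mathbf G'(F)$. If $w*x$ denotes the Galois action on $\mathbf G'(\Fb)$, set $w(x)=z(w)^{-1}(w*x)z(w)$. For $n\in\widetilde Z$, the element $w(n)$ preserves the pinning and lies in the same component as $n$. So $y_n$ is central. On $u$ it equals $a(z)^{-1}z$, so it lies in $\Rig(Z(G))$. Finally ${}^xz(w)=x(w*x)^{-1}z(w)$, which shows that $\tG_z(F)=\mathbf G'(F)$.

\subsection{The Galois side}
For $y\in\Rig(Z(G))$ and $\phi\in\Par(G)$, let $L(y,\phi)$ be the line obtained from the lines $\cP(y,\psi)$, for all decompositions $\phi=\psi\phi_0$, by identifying them through the operators $\mathsf b_\eta$. These lines are equivariant for $Z(G)(\Fb)\times\hG^+$ and functorial for pinned homomorphisms. They do not depend on the seeds. The product \eqref{eq:prod} gives associative, equivariant isomorphisms
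\begin{equation}\label{eq:L}
\begin{aligned}
L(y,\phi)\otimes L(y',\phi)&\cong L(yy',\phi),\\
K_G(z,\phi)\otimes L(y,\phi)&\cong K_G(zy,\phi).
\end{aligned}
\end{equation}

For $a\in A$ with lift $n\in\widetilde Z$, put $\Lambda(a,\phi)=L(y_n^{-1},a\phi)$. Another lift is $cn$ with $c\in Z(G)(\Fb)$, and $y_{cn}={}^cy_n$. We identify the two lines by the action of $c^{-1}$. Since $y_{nn'}=y_n\,a(y_{n'})$, the action of $a$ and \eqref{eq:L} give associative, $\hG^+$-equivariant products
\[
\Lambda(a,a'\phi)\otimes\Lambda(a',\phi)\cong\Lambda(aa',\phi),\qquad\Lambda(1,\phi)=\C .
\]

Let $\mathcal G$ be the groupoid whose objects are the elements of $\Par(G)$, and whose morphisms from $\phi$ to $\phi'$ are the pairs $(\hg\rtimes a,\ell)$. Here $\hg\rtimes a\in\hG^+\rtimes A$ carries $\phi$ to $\phi'$, and $\ell$ is a non-zero vector of $\Lambda(a,\phi)$. Composition is given by the above products. The automorphism group of $\phi$ is a central extension
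\[
1\to\C^\times\to\widetilde S_\phi^\natural\to\widetilde S_\phi^+\to1
\]
of the stabilizer $\widetilde S_\phi^+$ of $\phi$ in $\hG^+\rtimes A$. It contains $S_\phi^+$ as a subgroup. For $\tG=G(\Fb)\rtimes A$, the lifts $n=a$ split the extension.

An \emph{enhancement} of $\phi$ for $\tG$ is an irreducible finite-dimensional representation $\trho$ of $\widetilde S_\phi^\natural$ on which $\C^\times$ acts by the identity character and $S_\phi^+$ acts through $\pi_0(S_\phi^+)$. Let $\Phi_{\mathrm e}(\tG;[z])_\eu$ be the set of $\mathcal G$-conjugacy classes that contain a pair $(\phi,\trho)$ for which $\trho|_{S_\phi^+}$ has a $z$-relevant constituent. For $G\rtimes A$ this is the definition of \cite{Fuj26}. Replacing $A$ by the stabilizer of $[z]$ gives that of \cite{Kal22}.

\begin{remark}\label{rem:needed}
The extension cannot be omitted. Let $\mathbf G'\subset\mathrm{GL}_2$ be generated by the scalars, $\mathrm{diag}(1,-1)$ and the permutation matrices. Then $G=\mathbb G_m$, and $A=(\Z/2)^2$ acts trivially on $G$. Above a character $\chi$ with $\chi(-1)=-1$ there is one irreducible representation of $\mathbf G'(F)$, whereas $\hG\times A$ would predict four.
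\end{remark}

\subsection{Comparison of the two sides}

\begin{theorem}\label{thm:disc}
For all disconnected data $\tG$ and all $z\in\Rig(G)$ there are bijections
\[
\Phi_{\mathrm e}(\tG;[z])_\eu\xrightarrow{\sim}\Irr(\tG_z(F))_\eu;\qquad[\phi,\trho]\mapsto\pi(z,\phi,\trho).
\]
For $A=1$ they are those of Corollary \ref{cor:main}. They satisfy the following.
\begin{enumerate}
\item Let $G(\Fb)\subset\tG'\subset\tG$ be a subgroup. The parameter of each constituent of $\pi(z,\phi,\trho)|_{\tG'_z(F)}$ is $\hG^+\rtimes A$-conjugate to $\phi$. For any representative $(\phi,\trho)$ of the class, the multiplicity of $\pi(z,\phi,\trho')$ in this restriction equals that of $\trho'$ in the restriction of $\trho$.
\item Let $f\colon\tG_1\to\tG_2$ be a $\mathcal W$-equivariant homomorphism that is pinned on $G_1$ and bijective on component groups. Then
\[
f^*\pi(f(z),\phi,\trho_2)\cong\bigoplus_{\trho_1}[\widehat f^*\trho_1:\trho_2]\cdot\pi(z,\widehat f\phi,\trho_1).
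\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathscr P$ be the category of $\hG^+$-equivariant families on $\Par(G)$ that are supported on finitely many orbits, and whose fibers are finite-dimensional representations of the groups $\pi_0(S_\phi^+)$. Let $\mathscr R$ be the category of $G(\Fb)$-equivariant families on $\Rig(G)$ that are supported on finitely many orbits, and whose fibers are finite direct sums of essentially unipotent representations. Define $\mathbf L\colon\mathscr P\to\mathscr R$ by taking coinvariants:
\[
\mathbf L(M)_z=\Big(\bigoplus_{\phi\in\Par(G)}K_G(z,\phi)\otimes M_\phi\Big)_{\hG^+}.
\]
Both categories are semisimple, and each enhancement is relevant to exactly one orbit in $\Rig(G)$. So $\mathbf L$ is an equivalence, by Proposition \ref{prop:kernel}.

The group $A$ acts on $\mathscr R$ through $\widetilde Z$, and the equivariant objects are the $\tG$-equivariant families. It acts on $\mathscr P$ by $(a*M)_{a\phi}=\Lambda(a,\phi)\otimes M_\phi$. There the equivariant objects are the representations of $\mathcal G$ on which $\C^\times$ acts by the identity character.

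For $n\in\widetilde Z$ above $a$, the isomorphisms \eqref{eq:funct} and \eqref{eq:L} give
\[
\iota_n\colon K_G(z,\phi)\xrightarrow{\ a\ }K_G(a(z),a\phi)\cong K_G({}^nz,a\phi)\otimes\Lambda(a,\phi).
\]
These maps have three properties. Under the product on $\Lambda$ we have $\iota_{nn'}=\iota_n\iota_{n'}$, because \eqref{eq:L} is associative and functorial. For $c\in Z(G)(\Fb)$, the map $\iota_c$ is the action of $c$, by our identification of the lines. Finally $\iota_n$ intertwines $(g,\hg)$ with $(a(g),a(\hg))$.

So the maps $\mathbf L(M)_z\to\mathbf L(a*M)_{{}^nz}$ induced by $\iota_n$ make $\mathbf L$ an $A$-equivariant equivalence. It therefore induces an equivalence between the categories of equivariant objects.

The simple equivariant objects of $\mathscr P$ correspond to the classes $[\phi,\trho]$. Those of $\mathscr R$ with non-zero fiber at $z$ correspond to $\Irr(\tG_z(F))_\eu$. The fiber $\mathbf L(M)_z$ is non-zero exactly when some $M_\phi$ has a $z$-relevant constituent. This gives the bijection. Statement (1) holds because the equivalence commutes with restricting the equivariant structure to a subgroup of $A$.

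For (2), put $\widetilde K(z,\phi)=\bigoplus_{a\in A}K_G(z,a\phi)\otimes\Lambda(a,\phi)$. The maps $\iota_n$ and composition in $\mathcal G$ make this a representation of $\tG_z(F)\times\widetilde S_\phi^\natural$. Applying $\mathbf L$ to the object induced from $\trho$, we find that $\pi(z,\phi,\trho)$ is the space of $\widetilde S_\phi^\natural$-coinvariants of $\widetilde K(z,\phi)\otimes\trho$. Hence
\[
\widetilde K(z,\phi)\cong\bigoplus_{\trho}\pi(z,\phi,\trho)\boxtimes\trho^\vee .
\]
The functoriality of $L$ defines $\widehat f\colon\widetilde S^\natural_\phi\to\widetilde S^\natural_{\widehat f\phi}$. Together with \eqref{eq:funct}, it identifies $\widetilde K(z,\widehat f\phi)$ with $\widetilde K(f(z),\phi)$ as representations of $\tG_{1,z}(F)\times\widetilde S_\phi^\natural$. Comparing the two decompositions proves (2).
\end{proof}

\subsection{Dependence on choices}\label{ss:choices}
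Once the model of $\mathcal W$ and the bijections of Theorem \ref{thm:sol} are fixed, the only choices are the extensions of the representations $\tau_x$ in Section \ref{ss:obs}. For each $F$-simple adjoint group and each orbit of triples $x$, these form a torsor under the finite group $\Hom(\Sigma_x,\C^\times)$. The same choices serve for all $G$, $z$ and $\tG$.

\appendix
\section{Lines attached to rigid inner twists of tori}\label{app}

This appendix repackages the hypercohomology pairing of \cite[Appendix A.3]{KS99} and \cite[Section 5]{Kal22} as a family of lines. Another reinterpretation of Kaletha's result for tori is due to Luo; see \cite[Section 5.1]{KM26}.

Let $T$ be an $F$-torus, and put $\widehat T^+=\Hom(X_*(T)_\Q,\C^\times)$. Let $C_1(T)$ be the group of finite sums $\mu=\sum_{w\in W_F}[w]x_w$ with $x_w\in X_*(T)$. For $\psi\in Z^1(W_F,\widehat T)$, put
\[
\partial\mu=\sum_w(w^{-1}x_w-x_w),\qquad\psi(\mu)=\prod_w\langle x_w,\psi(w)\rangle .
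\]
Then $({}^s1)(\mu)=s(\partial\mu)^{-1}$ for $s\in\widehat T^+$. Let $X^0(T)$ be the $\Q$-span of $\partial C_1(T)$.

Fix the model of $\mathcal W$ from \cite[Sections 4.4--4.6]{Kal16}. It is built from a tower of finite Galois extensions $E_i/F$ and compatible sections $s_i$ of $W_{E_i/F}\to\Gamma_{E_i/F}$. It comes with a homomorphism $X^0(T)\to\Rig(T)$, $\lambda\mapsto z_\lambda$. Define $\ver\colon C_1(T)\to T(\Fb)$ by
\[
\ver([w]x)=\prod_{\tau\in\Gamma_{E_i/F}}(\tau x)\big(s_i(\tau)\,w\,s_i(\tau w)^{-1}\big)\qquad(i\gg0).
\]
This is the inverse of the map $\phi$ of \cite[Appendix A.3]{KS99}. It is independent of $i$, by transitivity of the transfer and compatibility of the sections. Both maps are functorial in $T$, and they have the following properties (\cite[Section 4]{Kal16}, \cite[Appendix A.3]{KS99}, \cite[Section 5]{Kal22}).
\begin{enumerate}[label=(T\arabic*)]
\item The map $\lambda\mapsto z_\lambda$ induces a bijection $X^0(T)/\partial C_1(T)\to\Rig(T)/T(\Fb)$, and $\langle z_\lambda,s\rangle=s(\lambda)$.
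\item ${}^{\ver(\mu)}1=z_{\partial\mu}$.
\item $\ver$ maps the kernel of $\partial$ onto $T(F)$, and $\chi_\psi(\ver\mu)=\psi(\mu)$ when $\partial\mu=0$.
\end{enumerate}

\begin{definition}
For $y\in\Rig(T)$ and $\psi\in Z^1(W_F,\widehat T)$, let $\cP_T(y,\psi)$ be spanned by symbols $[\lambda,t]$, one for each presentation $y={}^tz_\lambda$, subject to
\[
[\lambda,t\ver(\mu)]=\psi(\mu)\,[\lambda+\partial\mu,t]\qquad(\mu\in C_1(T)).
\]
\end{definition}

By (T1)--(T3), $C_1(T)$ acts transitively on the presentations, and $\psi$ is trivial on their stabilizer. So $\cP_T(y,\psi)$ is a line. These lines form a $T(\Fb)\times\widehat T^+$-equivariant family, by
\[
t'[\lambda,t]=[\lambda,t't],\qquad s[\lambda,t]=s(\lambda)^{-1}[\lambda,t].
\]
The group $T(F)$ acts on $\cP_T(y,\psi)$ by $\chi_\psi$. A homomorphism of tori $f$ induces isomorphisms $\cP(y,\widehat f\psi)\cong\cP(f(y),\psi)$, sending $[\lambda,t]$ to $[f\lambda,ft]$. There are also products
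\begin{equation}\label{eq:prod}
\cP(y,\psi)\otimes\cP(y',\psi)\cong\cP(yy',\psi);\qquad[\lambda,t]\otimes[\lambda',t']\mapsto[\lambda+\lambda',tt'].
\end{equation}

Let $Z\subset T$ be finite, put $\overline T=T/Z$, and let $\hZ$ be the kernel of $\widehat{\overline T}\to\widehat T$. Write $k\in\Rig(Z)$ as ${}^tz_\lambda$. Its image in $\Rig(\overline T)$ is trivial. So there is $\mu\in C_1(\overline T)$ such that $\partial\mu=-\lambda$ and $\ver(\mu)$ is the image of $t$. Put
\begin{equation}\label{eq:finite}
\langle k,\eta\rangle=\eta(\mu)\qquad(\eta\in Z^1(W_F,\hZ)).
\end{equation}
This is independent of $\mu$ by (T3), and of the presentation because $\eta$ is trivial on $C_1(T)$. It is bimultiplicative and functorial in $(Z\subset T)$. Comparing two tori through their product, we see that it is independent of $T$. If $r\in\widehat{\overline T}$ has $\Gamma_F$-fixed image in $\widehat T$, then
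\begin{equation}\label{eq:finite2}
\langle k,{}^r1\rangle=r(\lambda)=\langle k,r\rangle .
\end{equation}
Every $\eta$ has the form ${}^r1$ when $\overline T$ is a suitable induced torus. So \eqref{eq:finite2} characterizes the pairing, and identifies it with the one used for changes of rigidification in \cite[Section 6]{Kal18}.

Now let $T$ be the pinned torus of $G$, let $y\in\Rig(Z(G))$, and let $\psi\in Z^1(W_F,Z(\hG))$. For a presentation $y={}^tz_\lambda$, choose $\mu\in C_1(T_\ad)$ such that $-\partial\mu$ and $\ver(\mu)$ are the images of $\lambda$ and $t$. For $k\in Y$, choose a presentation $k={}^{t_k}z_{\lambda_k}$ in $T_\SC$. Define
\begin{equation}\label{eq:ops}
\begin{aligned}
\mathsf e_k&\colon\cP(y,\psi)\to\cP(ky,\psi);&[\lambda,t]&\mapsto[\lambda+\lambda_k,tt_k],\\
\mathsf b_\eta&\colon\cP(y,\psi)\to\cP(y,\eta\psi);&[\lambda,t]&\mapsto\eta(\mu)^{-1}[\lambda,t]\qquad(\eta\in\hY).
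\end{aligned}
\end{equation}

\begin{lemma}\label{lem:ops}
\begin{enumerate}
\item These formulas define actions of $Y$ and $\hY$ that commute with $Z(G)(\Fb)\times\widehat C^+$. They satisfy $\mathsf b_\eta\mathsf e_k=\langle k,\eta\rangle^{-1}\mathsf e_k\mathsf b_\eta$, and $\mathsf e_{{}^c1}=c$ for $c\in Z_\SC(\Fb)$.
\item Let $z_0\in\Rig(G_\SC)$ and $g=g_0c\in G_{z_0}(F)$, where $g_0\in G_\SC(\Fb)$ and $c\in Z(G)(\Fb)$. Write ${}^{g_0}z_0=kz_0$. Then $\mathsf e_kc$ acts on $\cP(y,\psi)$ by $\chi_\psi(g)$. In particular $\langle k,\eta\rangle=\chi_\eta(g)$ if $G$ is adjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\mathsf e_k$ is independent of the presentation of $k$, because $\psi$ is trivial on $C_1(T_\SC)$. Passing from $(\lambda,t\ver(\nu))$ to $(\lambda+\partial\nu,t)$ replaces $\mu$ by $\mu-\nu$, so $\mathsf b_\eta$ respects the defining relations. An element of $Z(G)(\Fb)$ does not change $\mu$, and $\widehat C^+$ is trivial on $\lambda_k$. The operator $\mathsf e_k$ adds to $\mu$ the chain that defines $\langle k,\eta\rangle$, which gives the commutation relation. The last formula follows from the presentation ${}^c1={}^cz_0$ with $\lambda=0$.

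(2) By \eqref{eq:prod}, the scalar is the ratio of $[\lambda_k,t_kc]$ to $[0,1]$ in $\cP_T(1,\psi)$. Take a $z$-extension $G_1\to G$ with maximal torus $T_1$ above $T$, and lift $g$ to an $F$-point $g_0c_1$ of the corresponding inner form of $G_1$. Put $D=G_1/G_\SC=T_1/T_\SC$. Then $\psi$ gives a cocycle in $\widehat D=Z(\hG_1)$. By definition, $\chi_\psi(g)$ is the value of the corresponding character of $D(F)$ on the image $d$ of $c_1$. By functoriality along $T\leftarrow T_1\to D$, our scalar is the ratio of $[0,d]$ to $[0,1]$ in $\cP_D(1,\psi)$, which is this value. If $G$ is adjoint, then $c=1$ and the ratio is \eqref{eq:finite}.
\end{proof}

\end{document}
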